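# On minimax ADF goodness-of-fit tests for perturbed dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion process in $\mathbb R^m$ with small noise $\varepsilon$ is observed, and the basic hypothesis is that its drift belongs to a parametric family. We find how close to this family a $\beta$-Hölder drift can be and still be detected. For $\beta\ge 1/2$ the minimax separation rate is $\varepsilon^{4\beta/(4\beta+1)}$, as in Gaussian white noise. For $\beta<1/2$ the drift can react to the noise and hide in it, and the rate becomes $\varepsilon^{2\beta/(1+\beta)}$. Both rates are attained by asymptotically distribution-free tests that require no identifiability. A single test adapts to $\beta$ at the smallest possible cost. It also attains the exact detection boundary $\varepsilon\sqrt{m\Lambda}$ for drifts with a large Lipschitz constant $\Lambda$.

## 1. Introduction

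Let $X^\varepsilon=\{X_t,\ 0\le t\le1\}$ be an observed trajectory of the $\mathbb R^m$-valued diffusion process
$$
dX_t=S(t,X_t)\,dt+\varepsilon\sigma(t,X_t)\,dW_t,\qquad X_0=x_0. \tag{1.1}
$$
The Wiener process $W$ is $m$-dimensional. The noise level $\varepsilon$, the matrix $\sigma$ and the point $x_0$ are known, and the drift $S$ is not. The basic hypothesis is
$$
\mathscr H_0:\quad S=S_\vartheta\ \text{ for some }\vartheta\in\Theta\subset\mathbb R^d .
$$
We write $\mathbf P_S$ for the law of the process and $\mathbf P_\vartheta$ for $\mathbf P_{S_\vartheta}$. A level $\alpha\in(0,1)$ is fixed, and $\varepsilon\to0$. A goodness-of-fit (GoF) test is *asymptotically distribution-free* (ADF) if the limit law of its statistic under $\mathscr H_0$ does not depend on the family, on $\sigma$ or on $\vartheta$.

Kutoyants [14] constructed two ADF tests for $m=1$ and a regular identifiable family, one of them by the transformation of Khmaladze [11]. He proved the consistency of the other under an additional condition, and described an alternative which that test does not see. This leaves the main question about power open. Which deviations from $\mathscr H_0$ can be detected from one trajectory, and can an ADF test detect all of them?

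The data carry information about the drift only along the trajectory, so we measure the deviation there:
$$
\rho(S)=\inf_{\vartheta\in\Theta}\Big(\int_0^1\big|\sigma^{-1}(S-S_\vartheta)(t,X_t)\big|^2dt\Big)^{1/2}.
$$
If $S$ is Lipschitz, $\rho(S)$ equals, up to $O_P(\varepsilon)$, the deterministic distance along the solution of $\dot y=S(t,y)$ used in [14]. The definition also makes sense when that equation has many solutions. For a test $\psi$, possibly randomized, and a class $\mathcal F$ of drifts, put
$$
e_\varepsilon(\psi,\mathcal F,r)=\sup_{S\in\mathcal F}\mathbf E_S\big[(1-\psi)\mathbb 1_{\{\rho(S)\ge r\}}\big].
$$
This is the largest probability of accepting the hypothesis while it is wrong by at least $r$. A criterion of this form was used by Bull [3]. Our main classes are the Hölder balls
$$
\mathcal H(\beta,L)=\{S_\vartheta+f:\ \vartheta\in\Theta,\ \|f\|_\beta\le L\},\qquad \beta,L>0 .
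$$

The benchmark is the white noise model $dY_t=f(t)\,dt+\varepsilon\,dW_t$. There the smallest detectable $L_2$-norm of a $\beta$-Hölder signal is of order $\varepsilon^{4\beta/(4\beta+1)}$ for every $\beta>0$ (Ingster [9]). If $\beta$ is unknown, $\varepsilon$ must be replaced by $\varepsilon(\ln\ln\varepsilon^{-1})^{1/4}$ (Spokoiny [19]). Parametric hypotheses in regression were treated by Horowitz and Spokoiny [8] and by Gayraud and Pouet [7].

Less is known for diffusions. For a simple hypothesis, Negri and Nishiyama [17] gave an ADF test that is consistent against fixed alternatives. Kutoyants [13] introduced a chi-square test for a simple hypothesis and indicated, by reference to white noise theory, that a weighted version is minimax over differentiable alternatives. Optimal tests in the supremum norm were found by Brutsche and Rohde [1] for scalar ergodic diffusions, and nearly optimal ones by Bull [3] for volatility models. We know of no minimax theory for (1.1) with a composite hypothesis, or with a drift that is not Lipschitz.

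We prove that the minimax separation rate is
$$
r_\varepsilon(\beta)=\max\big\{\varepsilon^{\frac{4\beta}{4\beta+1}},\ \varepsilon^{\frac{2\beta}{1+\beta}}\big\}
=\begin{cases}\varepsilon^{4\beta/(4\beta+1)},&\beta\ge1/2,\\ \varepsilon^{2\beta/(1+\beta)},&\beta<1/2.\end{cases} \tag{1.2}
$$
Thus the white noise answer is correct if and only if $\beta\ge1/2$.

- Theorem 1 gives an ADF test that attains (1.2) in any dimension. It needs no identifiability and no differentiability in $\vartheta$, and its size is at most $\alpha$ for every $\varepsilon$.
- Theorem 2 gives an ADF test that does not use $\beta$. It loses an iterated logarithm for $\beta\ge1/2$ and nothing for $\beta<1/2$.
- Theorem 3 shows that no test, ADF or not, does better.
- Theorem 4 shows that the new regime also occurs for Lipschitz drifts with a large constant, and gives the exact detection boundary there.

A formal calculation, not used in the proofs, explains (1.2). Let $\sigma$ be the identity and $f=S-S_\vartheta$. Since $f(t,X_t)$ depends on the noise, a chi-square statistic of the residuals estimates the Onsager–Machlup type functional
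$$
\varepsilon^{-2}\int_0^1\big(|f|^2+\varepsilon^2\operatorname{div}f\big)(t,X_t)\,dt .
$$
If $f$ has size $\ell^\beta$ and varies on the spatial scale $\ell$, the two terms can cancel when $\ell^{1+\beta}\asymp\varepsilon^2$. Then $\ell^\beta$ is the second rate in (1.2).

Two things have to be proved. The first is that the feedback is never stronger than this, although $f$ has no derivative. We use forward and backward martingales, in the spirit of Lyons and Zheng [16] and Föllmer, Protter and Shiryaev [6], together with a change of variables along the stochastic flow. The second is that the cancellation can defeat all tests at once. For this we adapt the intertwining of Markov processes of Rogers and Pitman [18], in the form given for diffusions by Budway, Pal and Shkolnikov [2].

The lower bound for $\beta<1/2$ uses time-dependent alternatives. We do not determine the rate for autonomous drifts of this smoothness.

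## 2. Auxiliary results

For an integer $k\ge0$ and $k<\beta\le k+1$, the norm $\|f\|_\beta$ is the sum of the suprema of the derivatives of $f$ in $(t,x)$ of order at most $k$ and the $(\beta-k)$-Hölder constants of those of order $k$. Thus $\|f\|_1<\infty$ means that $f$ is bounded and Lipschitz. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2[0,1]$.

$\mathcal C1$. *We have $\|\sigma\|_1<\infty$, the matrix $\sigma^{-1}$ is bounded, and $\sigma$ has two bounded continuous derivatives in $x$.*

$\mathcal C2$. *The set $\Theta$ is bounded, $\sup_\vartheta\|S_\vartheta\|_1<\infty$, and $\sup_{t,x}|S_\vartheta-S_{\vartheta'}|\le C|\vartheta-\vartheta'|^\mu$ for some $\mu>0$.*

$\mathcal C3(\beta)$. *We have $\|\sigma\|_\beta<\infty$ and $\sup_\vartheta\|S_\vartheta\|_\beta<\infty$.*

Conditions $\mathcal C1$ and $\mathcal C2$ are assumed throughout. They imply $\mathcal C3(\beta)$ for $\beta\le1$. By Girsanov's theorem, (1.1) has a solution, unique in law, for every bounded measurable $S$, and all these laws are equivalent.

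Below, $\varepsilon$ is small enough. Constants $c,C$ do not depend on $\varepsilon$, $\vartheta$, the number of cells $N$, or the drift within the class considered. The symbols $O_P$ and $o_P$ are uniform in the same sense.

For an adapted process $h$ and $\lambda,u>0$, the exponential supermartingale gives
$$
\mathbf P\Big\{\Big|\int_0^1h_t\cdot dW_t\Big|>\lambda\|h\|^2+\frac u{2\lambda}\Big\}\le2e^{-u}. \tag{2.1}
$$
Hence, with probability tending to one, the bound $\lambda\|h\|^2+C\ln\varepsilon^{-1}$ holds simultaneously for any collection of integrands whose number is polynomial in $\varepsilon^{-1}$.

Divide $[0,1]$ into the cells $I_i=(t_{i-1},t_i]$, where $t_i=i/N$ and $N\le\varepsilon^{-2}$. Let $\Pi$ be the orthogonal projection onto functions that are constant on each cell. Put
$$
Y_t(\vartheta)=\frac1\varepsilon\int_0^t\sigma(s,X_s)^{-1}\big[dX_s-S_\vartheta(s,X_s)\,ds\big],\qquad
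\chi_N^2(\vartheta)=N\sum_{i=1}^N\big|Y_{t_i}(\vartheta)-Y_{t_{i-1}}(\vartheta)\big|^2 .
$$
Under $\mathbf P_S$ we have $dY_t(\vartheta)=g_\vartheta(t)\,dt+dW_t$, where
$$
g_\vartheta(t)=\varepsilon^{-1}G_\vartheta(t,X_t),\qquad G_\vartheta=\sigma^{-1}(S-S_\vartheta).
$$
Therefore $\rho(S)=\varepsilon\inf_\vartheta\|g_\vartheta\|$, and
$$
\chi^2_N(\vartheta)=\xi_N+\|\Pi g_\vartheta\|^2+2J(g_\vartheta). \tag{2.2}
$$
Here
$$
\xi_N=N\sum_i|W_{t_i}-W_{t_{i-1}}|^2,\qquad J(g)=N\sum_i\int_{I_i}g_t\cdot(W_{t_i}-W_{t_{i-1}})\,dt ,
$$
and $\xi_N$ has the chi-square law with $mN$ degrees of freedom.

By $\mathcal C2$ there is a set $\Theta_\varepsilon\subset\Theta$ of at most $\varepsilon^{-C}$ points such that each $\vartheta$ has a neighbour $\vartheta'\in\Theta_\varepsilon$ with $\sup|S_\vartheta-S_{\vartheta'}|\le\varepsilon^4$. By the triangle inequality,
$$
|\chi_N(\vartheta)-\chi_N(\vartheta')|\le C\varepsilon^3,\qquad \chi_N(\vartheta)\le\sqrt{\xi_N}+C\varepsilon^{-1}.
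$$
Also $\mathbf P\{\xi_N>\varepsilon^{-6}\}\le m\varepsilon^4$. So, with probability tending to one,
$$
\inf_{\Theta}\chi_N^2(\vartheta)\ge\min_{\Theta_\varepsilon}\chi_N^2(\vartheta)-C\qquad\text{for all }N\le\varepsilon^{-2}. \tag{2.3}
$$

The difficulty lies in $J$, which is not an Itô integral. Write $J=J^++J^-$, where
$$
J^+(g)=N\sum_i\int_{I_i}g_t\cdot(W_{t_i}-W_t)\,dt,\qquad J^-(g)=N\sum_i\int_{I_i}g_t\cdot(W_t-W_{t_{i-1}})\,dt .
$$
If $g$ is adapted, integration by parts shows that $J^+(g)$ is the Itô integral of
$$
g^+_s=N\int_{t_{i-1}}^sg_t\,dt,\qquad s\in I_i,
$$
and $\|g^+\|\le\|g\|$ by the Cauchy–Schwarz inequality. The term $J^-(g)$ equals $J^+$ computed for the function $g_{1-t}$ and the reversed Wiener process $W_1-W_{1-t}$. But $g_{1-t}$ is not adapted to that process. The next lemma bounds the resulting loss by
$$
\kappa_\varepsilon(\beta)=\varepsilon^{-2(1-\beta)/(1+\beta)}+\ln\varepsilon^{-1}.
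$$

**Lemma 1.** *Let $0<\beta\le1$, $\|S\|_\beta\le L$ and $\|G\|_\beta\le L$, and put $g_t=\varepsilon^{-1}G(t,X_t)$. For any $\lambda,D>0$ there is $C$ such that, for all $N\le\varepsilon^{-2}$,*
$$
\mathbf P_S\big\{|J(g)|>\lambda\|g\|^2+C\kappa_\varepsilon(\beta)\big\}\le\varepsilon^D .
$$

**Proof.** It suffices to prove this with $3\lambda$ in place of $\lambda$. Put
$$
\ell=\varepsilon^{2/(1+\beta)},\qquad \Lambda=\ell^{\beta-1}=\ell^{2\beta}\varepsilon^{-2},\qquad \kappa=\Lambda+\ln\varepsilon^{-1}=\kappa_\varepsilon(\beta).
$$

*Smoothing the drift.* Let $b$ be the convolution of $S$ in $x$ with a smooth compactly supported probability kernel of width $\ell$. Then
$$
|b|\le L,\qquad |S-b|\le C\ell^\beta,\qquad |\nabla b|\le C\Lambda .
$$
The process $v_t=\varepsilon^{-1}\sigma^{-1}(S-b)(t,X_t)$ satisfies $|v_t|^2\le C\Lambda$. Let $\mathbf Q$ be the Girsanov measure under which $B_t=W_t+\int_0^tv_s\,ds$ is a Wiener process. Then
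$$
dX_t=b(t,X_t)\,dt+\varepsilon\sigma(t,X_t)\,dB_t, \tag{2.4}
$$
and by the Cauchy–Schwarz inequality $\mathbf P_S(E)\le e^{C\Lambda}\mathbf Q(E)^{1/2}$ for every event $E$. Replacing $W$ by $B$ changes $J(g)$ by $\langle\Pi g,v\rangle$, whose modulus is at most $\lambda\|g\|^2+C\Lambda$.

From now on $J^\pm$ are computed with $B$. Fix an arbitrary $D'$, and call an event *small* if its $\mathbf Q$-probability is at most $Ce^{-D'\kappa}$. It remains to show that the events $\{|J^\pm(g)|>\lambda\|g\|^2+C\kappa\}$ are small for large $C$. For $J^+$ this follows from (2.1).

*Fixing the end point.* The coefficients of (2.4) have two bounded derivatives in $x$. Hence the equation generates a flow $\varphi_{s,t}$ of $C^1$-diffeomorphisms of $\mathbb R^m$, and $\varphi_{s,t}$ is a function of the increments of $B$ on $[s,t]$ (Kunita [12], Section 4.6). Write $\varphi_t=\varphi_{0,t}$, so that $X_t=\varphi_t(x_0)$. For a continuous path $z$ put
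$$
g^z_t=\varepsilon^{-1}G(t,z_t),\qquad \Phi(z)=|J^-(g^z)|-\lambda\|g^z\|^2 .
$$
The functional $\Phi$ involves only Lebesgue integrals, so it is defined for any random path.

For fixed $y$, the point $z^y_t=\varphi_{t,1}^{-1}(y)$ depends only on the increments of $B$ on $[t,1]$. Thus $z^y_{1-t}$ is adapted to the reversed Wiener process, and (2.1) gives
$$
\mathbf Q\{\Phi(z^y)>u\}\le2e^{-2\lambda u}. \tag{2.5}
$$

*Changing variables.* Let $\sigma_j$ be the columns of $\sigma$. Itô's formula for the Jacobian gives
$$
\ln\det\nabla\varphi_1(x)=\int_0^1\operatorname{div}b\,dt+\varepsilon\sum_j\int_0^1\operatorname{div}\sigma_j\,dB^j_t-\frac{\varepsilon^2}2\sum_j\int_0^1\operatorname{tr}\big[(\nabla\sigma_j)^2\big]dt,
$$
with integrands evaluated at $(t,\varphi_t(x))$. The Lebesgue integrals are bounded by $C\Lambda$. The martingale term has bounded quadratic variation, and so does the martingale part of $\varphi_t(x)$. Hence, for $A$ large and each $x$ with $|x-x_0|\le1$, the complement of
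$$
E_x=\{\det\nabla\varphi_1(x)\ge e^{-A\kappa},\ |\varphi_1(x)-x_0|\le A\kappa\}
$$
is small.

If $y=\varphi_1(x)$, then $\varphi_t(x)=z^y_t$ for all $t$. Making this change of variables for each realization of $B$ and then using (2.5), we get
$$
\int_{|x-x_0|\le1}\mathbf Q\big(\{\Phi(\varphi_\cdot(x))>u\}\cap E_x\big)\,dx
\le e^{A\kappa}\int_{|y-x_0|\le A\kappa}\mathbf Q\{\Phi(z^y)>u\}\,dy\le e^{C\kappa-2\lambda u}. \tag{2.6}
$$

*Returning to $x_0$.* By Itô's formula, $e^{-C\Lambda t}|\varphi_t(x)-X_t|^2$ is a supermartingale for large $C$. Therefore
$$
\mathbf Q\Big\{\sup_t|\varphi_t(x)-X_t|>a\Big\}\le e^{C\Lambda}|x-x_0|^2a^{-2}.
$$
Since $N\le\varepsilon^{-2}$ and $G$ is bounded and Hölder,
$$
|\Phi(z)-\Phi(z')|\le C\varepsilon^{-3}\big(1+\sup_t|B_t|\big)\sup_t|z_t-z'_t|^\beta .
$$
We have $\varepsilon^{-1}\le e^\kappa$, and $\{\sup_t|B_t|>A\kappa\}$ is small for large $A$. Choose $a=e^{-A_1\kappa}$ with $A_1$ large, and then $A_2$ larger still. For every $x$ in the ball $|x-x_0|\le e^{-A_2\kappa}$, the event $\{|\Phi(\varphi_\cdot(x))-\Phi(X)|>1\}$ is then small.

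Averaging over this ball and applying (2.6) yields
$$
\mathbf Q\{\Phi(X)>u+1\}\le Ce^{-D'\kappa}+Ce^{mA_2\kappa+C\kappa-2\lambda u}.
$$
Taking $u$ to be a large multiple of $\kappa$ completes the proof. ∎

The second lemma shows that cell averages retain the signal for every $\beta$. For deterministic signals this is the fact behind Ingster's chi-square tests [10].

**Lemma 2.** *Let $\mathcal C3(\beta)$ hold, $S\in\mathcal H(\beta,L)$ and $\beta+1\le N\le\varepsilon^{-2}$. There are a constant $C_1$ and a random variable $\zeta\ge0$ with $\mathbf E_S\zeta\le C$ such that*
$$
\|g_\vartheta\|^2\le C_1\|\Pi g_\vartheta\|^2+\zeta\,(\varepsilon^{-2}N^{-2\beta}+1)\qquad\text{for all }\vartheta\in\Theta .
$$

**Proof.** We have $\|G_\vartheta\|_\beta\le C$. Put $M_t=\int_0^t\sigma(s,X_s)\,dW_s$.

If $\beta\le1$, comparison of $g_\vartheta(t)$ with $g_\vartheta(t_{i-1})$ gives
$$
\|g_\vartheta-\Pi g_\vartheta\|^2\le C\varepsilon^{-2}\sum_i\int_{I_i}\big(N^{-1}+\varepsilon|M_t-M_{t_{i-1}}|\big)^{2\beta}dt .
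$$
The right side does not depend on $\vartheta$. Its mean is at most $C\varepsilon^{-2}N^{-2\beta}$, because $\varepsilon N^{-1/2}\le N^{-1}$.

Let $\beta>1$, and let $y$ solve $\dot y=S(t,y)$, $y_0=x_0$. Put $w(t)=G_\vartheta(t,y_t)$. Gronwall's lemma gives
$$
\sup_\vartheta\|g_\vartheta-\varepsilon^{-1}w\|\le C\sup_t|M_t|, \tag{2.7}
$$
and the chain rule gives $\|w\|_\beta\le C$.

Let $k<\beta\le k+1$. On a union $U$ of $k+1$ consecutive cells, $w$ is within $CN^{-\beta}$ of a polynomial $P$ of degree at most $k$. Such a polynomial is zero if its mean vanishes on each of these cells, since each coordinate then has $k+1$ roots. By finite dimensionality and scaling,
$$
\int_U|P|^2\le C\int_U|\Pi P|^2 .
$$
Summing over all such $U$ gives $\|w\|^2\le C\|\Pi w\|^2+CN^{-2\beta}$. Together with (2.7) this proves the lemma. ∎

We now construct alternatives that are almost invisible. Fix $\vartheta_0\in\Theta$ and put $b=S_{\vartheta_0}$, $a=\sigma\sigma^*$. For $R\ge1$, define a vector field and a probability density on $\mathbb R^m$ by
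$$
F(z)=\big(R\tanh(z_i/R)\big)_{i\le m},\qquad p(z)=\mathrm{const}\cdot\prod_i\cosh(z_i/R)^{-R^2}.
$$
Then $\nabla\ln p=-F$. Integration by parts gives $\int|F|^2p=\int p\operatorname{div}F=m-R^{-2}\int|F|^2p$, so
$$
\int|F|^2p=\frac{mR^2}{R^2+1}. \tag{2.8}
$$

Let $\ell\ge\varepsilon^2$. Take a Wiener process $V$ and a vector $Z_0$ with density $p$, such that $V$, $Z_0$ and $W$ are independent. Put
$$
dK_t=b(t,K_t)\,dt+\varepsilon\sigma(t,K_t)\,dV_t,\qquad K_0=x_0-\ell Z_0,
$$
$$
f(t,x)=-\frac{\varepsilon^2}{\ell}\,a(t,x)\,F\Big(\frac{x-K_t}\ell\Big). \tag{2.9}
$$
The drift $b+f$ pulls the process towards a hidden trajectory $K$ of the null model. Let $\bar{\mathbf P}$ be the law of $(X,K)$ when $X$ solves (1.1) with $S=b+f$. Given $K$, the process $X$ has law $\mathbf P_S$.

**Lemma 3.** *There is a law $\mathbf Q$, within $C\ell/\varepsilon$ of $\bar{\mathbf P}$ in total variation, under which $X$ has law $\mathbf P_{\vartheta_0}$ and $Z_t=(X_t-K_t)/\ell$ has density $p$ for every $t$. If $\sigma$ is the identity, then under $\mathbf Q$*
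$$
dZ_t=-\varepsilon^2\ell^{-2}F(Z_t)\,dt+\varepsilon\ell^{-1}(dW_t-dV_t). \tag{2.10}
$$

**Proof.** Put $q(x,k)=\ell^{-m}p((x-k)/\ell)$. Define $\mathbf Q$ by the same equations and initial law, but with the drift of $K$ replaced by $\tilde b(t,X_t,K_t)$, where
$$
\tilde b_i(t,x,k)=b_i(t,x)+\frac{\varepsilon^2}2\sum_j\Big[\partial_ja_{ij}(t,k)+\big(a_{ij}(t,k)-a_{ij}(t,x)\big)\,\partial_{k_j}\ln q(x,k)\Big].
$$
All coefficients are bounded and Lipschitz in $(x,k)$. If $\sigma$ is the identity, then $\tilde b=b(t,x)$, which gives (2.10).

The generator of $(X,K)$ under $\mathbf Q$ is
$$
\mathcal G=\mathcal A+\varepsilon^2\big(a(t,x)\nabla_x\ln q\big)\cdot\nabla_x+\mathcal B,
$$
where
$$
\mathcal A=\frac{\varepsilon^2}2\sum_{i,j}a_{ij}(t,x)\partial_{x_i}\partial_{x_j}+b(t,x)\cdot\nabla_x,\qquad
\mathcal B=\frac{\varepsilon^2}2\sum_{i,j}a_{ij}(t,k)\partial_{k_i}\partial_{k_j}+\tilde b\cdot\nabla_k .
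$$
By the choice of $\tilde b$ and the identity $\nabla_kq=-\nabla_xq$, the adjoint of $\mathcal B$ in the variable $k$ satisfies
$$
\mathcal B^*q=\sum_i\partial_{k_i}\Big[\frac{\varepsilon^2}2\sum_ja_{ij}(t,x)\partial_{k_j}q-b_i(t,x)q\Big]=\mathcal Aq .
$$
For smooth compactly supported $u(x,k)$, put $\bar u(x)=\int u\,q\,dk$. Then
$$
\int q\,\mathcal Gu\,dk=\int\big[q\,\mathcal Au+\varepsilon^2(a\nabla_xq)\cdot\nabla_xu+u\,\mathcal Aq\big]dk=\mathcal A\bar u .
$$
Consequently, if $\nu_t$, $t\ge s$, are the marginal laws of a null process, then the measures $\nu_t(dx)\,q(x,k)\,dk$ solve the forward equation for $\mathcal G$.

For bounded coefficients, every weakly continuous probability solution of a forward equation is the family of marginals of a solution of the martingale problem (Figalli [5], Theorem 2.6). Here the martingale problem has a unique solution. Thus the transition kernel of $(X,K)$ sends $\nu_s\otimes q$ to $\nu_t\otimes q$, whatever the law $\nu_s$.

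The initial law has this form, and multiplication by a nonnegative function of $x$ preserves the form. Induction with the Markov property therefore gives
$$
\mathbf E_{\mathbf Q}\Big[u(X_{s_n},K_{s_n})\prod_{i\le n}h_i(X_{s_i})\Big]=\mathbf E_{\vartheta_0}\Big[\bar u(X_{s_n})\prod_{i\le n}h_i(X_{s_i})\Big]
$$
for $s_1<\dots<s_n$ and bounded nonnegative $u,h_i$. This proves the assertions about the laws of $X$ and $Z_t$.

Finally, since $|\nabla_k\ln q|\le C/\ell$ and $\varepsilon^2\le\ell$,
$$
|\tilde b(t,X_t,K_t)-b(t,K_t)|\le C\ell(1+|Z_t|).
$$
By Girsanov's theorem, the Kullback–Leibler divergence of $\mathbf Q$ from $\bar{\mathbf P}$ is at most $C\ell^2/\varepsilon^2$. Pinsker's inequality finishes the proof. ∎

The last lemma says that a perturbation which is hard to detect is automatically far from the whole parametric family.

**Lemma 4.** *Let $f$ be a random continuous function, independent of $W$, with $|f|\le C$, and let $S=S_{\vartheta_0}+f$. Suppose that the resulting law of $X$ is within $\eta$ of $\mathbf P_{\vartheta_0}$ in total variation. Put*
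$$
E=\big\{\rho(S)^2\ge\|\sigma^{-1}f(\cdot,X_\cdot)\|^2-C\varepsilon^2\ln\varepsilon^{-1}\big\}
$$
*with $C$ large. Then, uniformly over tests with $\mathbf E_{\vartheta_0}\psi\le\alpha$,*
$$
\mathbf E\big[(1-\psi)\mathbb 1_E\big]\ge1-\alpha-2\eta-o(1).
$$

**Proof.** Put
$$
u_t=\varepsilon^{-1}\sigma^{-1}f(t,X_t),\qquad h_\vartheta(t)=\varepsilon^{-1}\sigma^{-1}(S_\vartheta-S_{\vartheta_0})(t,X_t).
$$
Then
$$
\langle h_\vartheta,u\rangle=\int_0^1h_\vartheta\cdot dY(\vartheta_0)-\int_0^1h_\vartheta\cdot dW .
$$
The first integral is a functional of $X$, and $Y(\vartheta_0)$ is a Wiener process under $\mathbf P_{\vartheta_0}$. Apply (2.1) with $\lambda=1/4$ to the first integral under $\mathbf P_{\vartheta_0}$, and to the second under the true law. With probability at least $1-\eta-o(1)$,
$$
|\langle h_\vartheta,u\rangle|\le\tfrac12\|h_\vartheta\|^2+C\ln\varepsilon^{-1}\qquad\text{for all }\vartheta\in\Theta_\varepsilon .
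$$
On this event $\|u-h_\vartheta\|^2\ge\|u\|^2-C\ln\varepsilon^{-1}$ on $\Theta_\varepsilon$. Passing to $\Theta$ changes the left side by $O(\varepsilon^2)$, so $E$ holds. It remains to note that $\mathbf E\psi\le\alpha+\eta$. ∎

## 3. Main results

### 3.1. First test

Let $c_{\alpha,N}$ be the $(1-\alpha)$-quantile of the chi-square law with $mN$ degrees of freedom. Define the minimum chi-square statistic and test
$$
\delta_{\varepsilon,N}=\frac{\inf_{\vartheta\in\Theta}\chi_N^2(\vartheta)-mN}{\sqrt{2mN}},\qquad
\hat\psi_\varepsilon=\mathbb 1_{\{\inf_\vartheta\chi_N^2(\vartheta)>c_{\alpha,N}\}} .
$$
No estimator is substituted into a stochastic integral.

**Theorem 1.** *Let $N\le\varepsilon^{-2}$ and $N/\ln^2\varepsilon^{-1}\to\infty$.*

(a) *For all $\varepsilon$ and $\vartheta$ we have $\mathbf E_\vartheta\hat\psi_\varepsilon\le\alpha$. Uniformly in $\vartheta\in\Theta$, $\delta_{\varepsilon,N}\Rightarrow\mathcal N(0,1)$ and $\mathbf E_\vartheta\hat\psi_\varepsilon\to\alpha$.*

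(b) *Let $\mathcal C3(\beta)$ hold and take $N=\lfloor r_\varepsilon(\beta)^{-1/\beta}\rfloor$. For any $L,\eta>0$ there is $C$ such that*
$$
\limsup_{\varepsilon\to0}e_\varepsilon\big(\hat\psi_\varepsilon,\mathcal H(\beta,L),Cr_\varepsilon(\beta)\big)\le\eta .
$$

**Proof.** (a) Let $S=S_{\vartheta_0}$. Then $\chi_N^2(\vartheta_0)=\xi_N$, which gives the bound on the size.

Let $y$ solve $\dot y=S(t,y)$, $y_0=x_0$. Write $g_\vartheta=g^0+g^1$, where $g^0_t=\varepsilon^{-1}G_\vartheta(t,y_t)$ is deterministic. As in (2.7), $\sup_\vartheta\|g^1\|=O_P(1)$.

The quantity $J(g^0)$ is the Itô integral of $\Pi g^0$, so (2.1) applies to it. Lemma 1 with $\beta=1$ applies to $g^1$, which corresponds to the bounded Lipschitz function $G_\vartheta(t,x)-G_\vartheta(t,y_t)$. Thus, with probability tending to one, for all $\vartheta\in\Theta_\varepsilon$ and all $N\le\varepsilon^{-2}$,
$$
2|J(g_\vartheta)|\le\tfrac12\|\Pi g^0\|^2+\|g^1\|^2+C\ln\varepsilon^{-1}.
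$$
Moreover, $\|\Pi g_\vartheta\|^2\ge\frac12\|\Pi g^0\|^2-\|g^1\|^2$. By (2.2) and (2.3),
$$
\max_{N\le\varepsilon^{-2}}\Big|\inf_\Theta\chi_N^2(\vartheta)-\xi_N\Big|=O_P(\ln\varepsilon^{-1}). \tag{3.1}
$$
The central limit theorem for $\xi_N$ now gives (a).

(b) Apply Lemma 1 to each $G_\vartheta$, $\vartheta\in\Theta_\varepsilon$, with exponent $\min(\beta,1)$, with $\lambda=1/(4C_1)$ and with $D$ large. Combining it with Lemma 2, (2.2) and (2.3), we obtain for any $N\in[\beta+1,\varepsilon^{-2}]$
$$
\inf_\Theta\chi_N^2(\vartheta)\ge\xi_N+\frac{\rho(S)^2}{2C_1\varepsilon^2}-O_P\big(\varepsilon^{-2}N^{-2\beta}+\kappa_\varepsilon(\beta)\big). \tag{3.2}
$$
Since $c_{\alpha,N}-\xi_N=O_P(\sqrt N)$, acceptance of the hypothesis implies
$$
\rho(S)^2\le O_P\big(N^{-2\beta}+\varepsilon^2\sqrt N+\varepsilon^{4\beta/(1+\beta)}+\varepsilon^2\ln\varepsilon^{-1}\big).
$$
The chosen $N$ is at most $\varepsilon^{-2/(1+\beta)}$, and for it each of the four terms is $O(r_\varepsilon(\beta)^2)$. This proves (b). ∎

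### 3.2. Second test

The first test needs the value of $\beta$. To avoid this we use many partitions at once, as in [10] and [19]. Let $N_0$ be the smallest power of two exceeding $\ln^3\varepsilon^{-1}$, and put $N_j=2^jN_0$. Define
$$
\Delta_\varepsilon=\max_{j\ge0:\ N_j\le\varepsilon^{-2}}\big[\delta_{\varepsilon,N_j}-5\sqrt{\ln(j+1)}\big].
$$
Let $\Delta_\varepsilon^\circ$ be the same maximum with $\delta_{\varepsilon,N_j}$ replaced by
$$
U_j=\frac{\xi_{N_j}-mN_j}{\sqrt{2mN_j}} .
$$
Its law is continuous and depends only on $\varepsilon$ and $m$. Denote its $(1-\alpha)$-quantile by $d_{\alpha,\varepsilon}$, and put
$$
\hat\Psi_\varepsilon=\mathbb 1_{\{\Delta_\varepsilon>d_{\alpha,\varepsilon}\}} .
$$
The rate of this test is
$$
r^*_\varepsilon(\beta)=\max\Big\{\big(\varepsilon(\ln\ln\varepsilon^{-1})^{1/4}\big)^{\frac{4\beta}{4\beta+1}},\ \varepsilon^{\frac{2\beta}{1+\beta}}\Big\}.
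$$
For $\beta<1/2$ and small $\varepsilon$ it coincides with $r_\varepsilon(\beta)$.

**Theorem 2.** (a) *We have $\mathbf E_\vartheta\hat\Psi_\varepsilon\le\alpha$. Uniformly in $\vartheta\in\Theta$, $\mathbf E_\vartheta\hat\Psi_\varepsilon\to\alpha$ and*
$$
\Delta_\varepsilon\Rightarrow\Delta=\sup_{j\ge0}\big[\zeta_j-5\sqrt{\ln(j+1)}\big],
$$
*where $(\zeta_j)$ is a centred Gaussian sequence with covariance $2^{-|i-j|/2}$.*

(b) *For every $\beta$ for which $\mathcal C3(\beta)$ holds, and any $L,\eta>0$, there is $C$ such that*
$$
\limsup_{\varepsilon\to0}e_\varepsilon\big(\hat\Psi_\varepsilon,\mathcal H(\beta,L),Cr^*_\varepsilon(\beta)\big)\le\eta .
$$

**Proof.** (a) Under the hypothesis $\Delta_\varepsilon\le\Delta_\varepsilon^\circ$. By (3.1) and the choice of $N_0$, the difference is $o_P(1)$.

The partitions are nested, so the variables $\xi_{N_j}$ are partial sums of one sequence of squared independent standard normal variables. Hence the finite-dimensional laws of $(U_j)$ converge to those of $(\zeta_j)$.

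A chi-square variable with $n$ degrees of freedom exceeds $n+2\sqrt{nu}+2u$ with probability at most $e^{-u}$ (Laurent and Massart [15], Lemma 1). Taking $u=2\ln(j+1)\le mN_j$ gives
$$
\mathbf P\{U_j>4\sqrt{\ln(j+1)}\}\le(j+1)^{-2}.
$$
The same bound holds for $\zeta_j$. So, with probability at least $1-1/j_0$, all terms with $j\ge j_0$ are at most $-\sqrt{\ln(j_0+1)}$.

It follows that $\Delta^\circ_\varepsilon\Rightarrow\Delta$, and that the supremum defining $\Delta$ is almost surely attained. Hence $\Delta$ has no atoms. Therefore $d_{\alpha,\varepsilon}$ is bounded and the size tends to $\alpha$.

(b) Choose $j$ such that $N=N_j$ is within a factor two of $r_\varepsilon^*(\beta)^{-1/\beta}$. Then $j\le C\ln\varepsilon^{-1}$, so acceptance implies
$$
\inf_\Theta\chi_N^2(\vartheta)\le\xi_N+O_P\big(\sqrt{N\ln\ln\varepsilon^{-1}}\big). \tag{3.3}
$$
By (3.2), acceptance then implies
$$
\rho(S)^2\le O_P\big(N^{-2\beta}+\varepsilon^2\sqrt{N\ln\ln\varepsilon^{-1}}+\varepsilon^2\kappa_\varepsilon(\beta)\big)=O_P\big(r^*_\varepsilon(\beta)^2\big).\qquad∎
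$$

### 3.3. Lower bounds

Fix any $\vartheta_0\in\Theta$. Below, $\inf_\psi$ is taken over all tests with $\mathbf E_{\vartheta_0}\psi\le\alpha$.

**Theorem 3.** *Let $L,\eta>0$.*

(a) *If $\mathcal C3(\beta)$ holds, there is $c>0$ such that*
$$
\liminf_{\varepsilon\to0}\ \inf_\psi\ e_\varepsilon\big(\psi,\mathcal H(\beta,L),c\,r_\varepsilon(\beta)\big)\ge1-\alpha-\eta .
$$

(b) *If $1/2\le\beta_1<\beta_2$ and $\mathcal C3(\beta_2)$ holds, there is $c>0$ such that*
$$
\liminf_{\varepsilon\to0}\ \inf_\psi\ \sup_{\beta_1\le\beta\le\beta_2}e_\varepsilon\big(\psi,\mathcal H(\beta,L),c\,r^*_\varepsilon(\beta)\big)\ge1-\alpha-\eta .
$$

**Proof.** In each case we construct a random $f$ with three properties:

1. The law of $X$ is close to $\mathbf P_{\vartheta_0}$ in total variation.
2. With probability close to one, $\|f\|_\beta\le L$.
3. With probability close to one, $\|\sigma^{-1}f(\cdot,X_\cdot)\|$ is at least a constant times the claimed rate.

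Since $\varepsilon^2\ln\varepsilon^{-1}=o(r_\varepsilon(\beta)^2)$, the result then follows from Lemma 4, by bounding the average over $f$ by the supremum. Throughout, $c_0>0$ is a small constant.

*Part (a), $\beta<1/2$.* Take (2.9) with $R=1$ and
$$
\ell=c_0^{-1}\varepsilon^{2/(1+\beta)} .
$$
Then $\ell/\varepsilon\to0$, and property 1 follows from Lemma 3.

For property 2, choose $\nu$ with $\max\{\beta,(1-\beta)/2\}<\nu<1/2$. This is possible because $0<\beta<1/2$. By Kolmogorov's continuity criterion,
$$
|K_t-K_s|\le C|t-s|+\varepsilon H|t-s|^\nu,\qquad H=O_P(1).
$$
The function $F$ is bounded and Lipschitz, and $\min(1,u)\le u^\gamma$ for $0<\gamma\le1$. Therefore
$$
\Big|F\Big(\frac{x-K_t}\ell\Big)-F\Big(\frac{y-K_s}\ell\Big)\Big|\le C\ell^{-\beta}\big(|x-y|+|t-s|\big)^\beta+C\Big(\frac{\varepsilon H}\ell\Big)^{\beta/\nu}|t-s|^\beta .
$$
The inequality $\nu>(1-\beta)/2$ gives $\varepsilon=o(\ell^{1-\nu})$, that is, $(\varepsilon/\ell)^{\beta/\nu}=o(\ell^{-\beta})$. So, for small $c_0$ and with probability tending to one,
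$$
\|f\|_\beta\le C\varepsilon^2\ell^{-1-\beta}=Cc_0^{1+\beta}\le L .
$$

For property 3, note that
$$
|\sigma^{-1}f(t,X_t)|\ge c\,\varepsilon^2\ell^{-1}|\tanh Z^1_t| .
$$
Under $\mathbf Q$ the density of $Z^1_t$ is at most $1/\pi$. So for any $u>0$ the set $\{t:|Z^1_t|\le u\}$ has mean length at most $u$. With probability at least $1-2u$ its length is at most $1/2$, and then
$$
\|\sigma^{-1}f(\cdot,X_\cdot)\|\ge c\,c_0\tanh(u)\,\varepsilon^{2\beta/(1+\beta)} .
$$
By Lemma 3 the same holds under $\bar{\mathbf P}$, with probability at least $1-2u-o(1)$. Take $u$ small.

*Part (a), $\beta\ge1/2$.* Here we use Ingster's prior. Take a compactly supported orthonormal wavelet with more than $\beta+1$ continuous derivatives (Daubechies [4]). Let $e_{jk}$, $k\le n_j$, be its translates at level $j$ that are supported in $[0,1]$. For large $j$ we have $2^{j-1}\le n_j\le2^j$. With independent uniform signs $\omega_k$, put
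$$
w(t)=a_j\sum_k\omega_ke_{jk}(t),\qquad f(t,x)=\sigma(t,x)\,(w(t),0,\dots,0)^* .
$$
Then
$$
\|f\|_\beta\le Ca_j2^{j(\beta+1/2)},\qquad \|\sigma^{-1}f\|^2=a_j^2n_j .
$$
Under $\mathbf P_{\vartheta_0}$ the variables $\int e_{jk}\,dY^1(\vartheta_0)$ are independent and standard normal. By Girsanov's theorem, the likelihood ratio of the mixture is
$$
\mathcal L_j=\prod_ke^{-a_j^2/(2\varepsilon^2)}\cosh\Big(\frac{a_j}\varepsilon\int_0^1e_{jk}\,dY^1(\vartheta_0)\Big).
$$
It satisfies
$$
\mathbf E_{\vartheta_0}\mathcal L_j^2=\cosh(a_j^2/\varepsilon^2)^{n_j}\le\exp\{2^{j-1}a_j^4\varepsilon^{-4}\}.
$$
Take $2^j\asymp\varepsilon^{-4/(4\beta+1)}$ and $a_j=c_0\varepsilon2^{-j/4}$. Then
$$
\mathbf E_{\vartheta_0}(\mathcal L_j-1)^2\le e^{c_0^4/2}-1,\qquad \|f\|_\beta\le Cc_0,\qquad \|\sigma^{-1}f\|\ge c\,c_0r_\varepsilon(\beta).
$$
All three properties hold for small $c_0$.

*Part (b).* Following Spokoiny [19], we also randomize the level. Take the wavelet with more than $\beta_2+1$ derivatives. Put
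$$
\tilde\varepsilon=\varepsilon(\ln\ln\varepsilon^{-1})^{1/4},\qquad a_j=c_0\tilde\varepsilon2^{-j/4},
$$
and define $\beta(j)$ by $2^{-j(\beta(j)+1/4)}=\tilde\varepsilon$. There are $n\asymp\ln\varepsilon^{-1}$ levels with $\beta(j)\in[\beta_1,\beta_2]$. Choose one of them uniformly at random. Then
$$
\|f\|_{\beta(j)}\le Cc_0,\qquad \|\sigma^{-1}f\|\ge c\,c_0r^*_\varepsilon(\beta(j)).
$$
The variables $\mathcal L_j$ are independent under $\mathbf P_{\vartheta_0}$ and have mean one. The variance of their average is therefore at most $n^{-1}(\ln\varepsilon^{-1})^{c_0^4/2}$, which tends to zero for $c_0\le1$. ∎

Theorems 1(b) and 3(a) together establish (1.2). Theorems 2(b) and 3(b) give the cost of not knowing $\beta$.

### 3.4. Exact detection boundary

The slower rate does not depend on a failure of the Lipschitz condition. Let $\sigma$ be the identity. Denote by $\mathcal F(\Lambda,A)$ the class of drifts $S_\vartheta+f$ with $\vartheta\in\Theta$ and
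$$
|f|\le1,\qquad |f(t,x)-f(s,y)|\le\Lambda\big(|x-y|+A|t-s|\big).
$$
In white noise, the separation rate for signals with Lipschitz constant $\Lambda$ is $\varepsilon^{4/5}\Lambda^{1/5}$. It is of smaller order than $\varepsilon\sqrt\Lambda$ when $\Lambda\gg\varepsilon^{-2/3}$.

**Theorem 4.** *Let $\sigma$ be the identity and $\Lambda=\varepsilon^{-\gamma}$ with $2/3<\gamma<1$. There is $A_0$, depending only on $m$ and $\sup|S_{\vartheta_0}|$, such that for all $A\ge A_0$ and $0<\eta<1$,*
$$
\lim_{\varepsilon\to0}e_\varepsilon\big(\hat\Psi_\varepsilon,\mathcal F(\Lambda,A),(1+\eta)\,\varepsilon\sqrt{m\Lambda}\big)=0,
$$
$$
\liminf_{\varepsilon\to0}\ \inf_\psi\ e_\varepsilon\big(\psi,\mathcal F(\Lambda,A),(1-\eta)\,\varepsilon\sqrt{m\Lambda}\big)\ge1-\alpha .
$$

**Proof.** *Upper bound.* Choose $\nu\in(1+\gamma/2,\,2\gamma)$ and $N=N_j\asymp\varepsilon^{-\nu}$. Then
$$
\Lambda/N\to0,\qquad \Lambda/(\varepsilon N)^2\to0,\qquad \sqrt{N\ln\ln\varepsilon^{-1}}=o(\Lambda).
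$$
Write $g=g_\vartheta$. All estimates below are uniform in $\vartheta\in\Theta_\varepsilon$. As in the proof of Lemma 2,
$$
\|g-\Pi g\|^2=O_P\big(\Lambda^2(\varepsilon N)^{-2}+\Lambda^2N^{-1}\big)=o_P(\Lambda).
$$

On the cell $I_i$, let $y$ solve $\dot y=S(t,y)$ with $y_{t_{i-1}}=X_{t_{i-1}}$. Put
$$
\tilde g_t=\varepsilon^{-1}G_\vartheta(t,y_t),\qquad o_i=\sup_{t\in I_i}|W_t-W_{t_{i-1}}| .
$$
The functions $S$ and $G_\vartheta$ have Lipschitz constant at most $\Lambda+C$ in $x$. Gronwall's lemma gives
$$
|g_t-\tilde g_t|\le(\Lambda+C)\big(|W_t-W_{t_{i-1}}|+C\Lambda N^{-1}o_i\big),\qquad t\in I_i .
$$
Since $\sum_io_i^2=O_P(1)$, we get $\|g-\tilde g\|^2=O_P(\Lambda^2/N)=o_P(\Lambda)$. By the law of large numbers we also get
$$
|J^-(g-\tilde g)|\le(\Lambda+C)\Big[N\sum_i\int_{I_i}|W_t-W_{t_{i-1}}|^2dt+o_P(1)\Big]=\frac{m\Lambda}2+o_P(\Lambda).
$$

On $I_i$ the whole function $\tilde g$ is known at time $t_{i-1}$. So $J^-(\tilde g)$ is the Itô integral of $N\int_s^{t_i}\tilde g_t\,dt$, $s\in I_i$, and this integrand has norm at most $\|\tilde g\|$. Apply (2.1) to $J^-(\tilde g)$ and to $J^+(g)$. With (2.2) and (2.3) we obtain, for any fixed $\lambda\in(0,1/6)$,
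$$
\inf_\Theta\chi_N^2(\vartheta)\ge\xi_N+(1-6\lambda)\,\varepsilon^{-2}\rho(S)^2-m\Lambda-o_P(\Lambda).
$$
Choose $\lambda$ with $(1-6\lambda)(1+\eta)^2>1$. Comparison with (3.3) proves the first assertion.

*Lower bound.* Take (2.9) with $\ell=\varepsilon/\sqrt\Lambda$ and a large fixed $R$. Then $f$ has Lipschitz constant $\Lambda$ in $x$, $\sup|f|\to0$, and $\ell/\varepsilon\to0$.

Under $\mathbf Q$, by (2.10), $Z_t=\bar Z_{\Lambda t}$, where $\bar Z$ is the stationary ergodic diffusion
$$
d\bar Z=-F(\bar Z)\,dt+\sqrt2\,d\bar W .
$$
By the ergodic theorem and (2.8),
$$
\frac{\|f(\cdot,X_\cdot)\|^2}{\varepsilon^2\Lambda}=\frac1\Lambda\int_0^\Lambda|F(\bar Z_s)|^2ds\longrightarrow\frac{mR^2}{R^2+1} \tag{3.4}
$$
in probability. By Lemma 3 this also holds under $\bar{\mathbf P}$.

It remains to make $f$ Lipschitz in time. Put $\tau=\varepsilon^2\ln\varepsilon^{-1}$ and
$$
\tilde K_t=\frac1\tau\int_{t-\tau}^tK_{\max(s,0)}\,ds ,
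$$
and let $\tilde f$ be (2.9) with $\tilde K$ in place of $K$. By Lévy's modulus of continuity, with probability tending to one,
$$
\sup_{|t-s|\le\tau}|K_t-K_s|\le\tau\sup|S_{\vartheta_0}|+C\varepsilon\sqrt{\tau\ln\tau^{-1}}\le A_0\tau .
$$
On this event $\tilde K$ is $A_0$-Lipschitz, so $S_{\vartheta_0}+\tilde f\in\mathcal F(\Lambda,A)$. On the same event,
$$
\sup|\tilde f-f|\le A_0\Lambda\tau=o(\varepsilon),
$$
because $\gamma<1$. By Girsanov's theorem and Pinsker's inequality, replacing $f$ by $\tilde f$ changes the law of $(X,K)$ by $o(1)$ in total variation.

Thus, for $\tilde f$, the law of $X$ is within $o(1)$ of $\mathbf P_{\vartheta_0}$, and (3.4) remains true. Choose $R$ with $R^2/(R^2+1)>(1-\eta)^2$. Since $\ln\varepsilon^{-1}=o(\Lambda)$, Lemma 4 gives the second assertion. ∎

## 4. Examples

**Example 1.** Take $m=1$ and the hypothesis
$$
dX_t=\vartheta\,dt+\varepsilon\,dW_t,\qquad X_0=0,
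$$
which is the first example of [14]. If $X_1\in\Theta$, our statistic is
$$
\inf_\vartheta\chi_N^2(\vartheta)=\frac N{\varepsilon^2}\sum_{i=1}^N\Big(X_{t_i}-X_{t_{i-1}}-\frac{X_1}N\Big)^2 .
$$
The alternatives (2.9) with $R=1$ are
$$
S(t,x)=\vartheta-\frac{\varepsilon^2}\ell\tanh\frac{x-K_t}\ell,\qquad K_t=K_0+\vartheta t+\varepsilon V_t .
$$
Here $\tilde b=b$ in Lemma 3, so $\bar{\mathbf P}=\mathbf Q$. This is an intertwining of two Brownian motions, of the kind found in [2].

The mixture of the laws $\mathbf P_S$ is therefore exactly $\mathbf P_\vartheta$, for every $\varepsilon$ and on any interval $[0,T]$. The average power of every test equals its rejection probability under $\mathbf P_\vartheta$. Yet by (2.8) the average Kullback–Leibler divergence of $\mathbf P_S$ from $\mathbf P_\vartheta$ is $T\varepsilon^2/(4\ell^2)$. Longer observation does not help against these alternatives.

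**Example 2.** Take $m=1$, $\sigma=1$ and
$$
S_\vartheta(t,x)=\vartheta_1\sin(x-\vartheta_2t),\qquad \vartheta\in(-1,1)\times(1,2).
$$
At $\vartheta_1=0$ the parameter $\vartheta_2$ is not identifiable and the Fisher information is singular, so the constructions of [14] do not apply. Conditions $\mathcal C1$, $\mathcal C2$ and $\mathcal C3(\beta)$ hold for all $\beta$. Both of our tests are ADF uniformly over $\Theta$, including near the singular line, and have the optimal rates found above.

**Example 3.** Let $S$ be a fixed bounded Lipschitz drift with limit trajectory $y$, and suppose that
$$
\inf_{\vartheta\in\Theta}\big\|\sigma^{-1}(S-S_\vartheta)(\cdot,y_\cdot)\big\|>0 .
$$
Then $\rho(S)$ converges in probability to this positive number. By (3.2) with $\beta=1$, both tests are consistent, and the additional condition $\mathcal C5$ of [14] is not needed. In particular, they detect a deviation confined to a time interval on which $S_\vartheta$ does not depend on $\vartheta$. This is the invisible alternative described there.
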